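\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pow}[1]{[\![ {#1} ]\!]}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\bS{\mathbb S}
\newcommand\s{\mathbf s}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Log{\operatorname{Log}}
\newcommand\ad{\operatorname{ad}}
\newcommand\dt{\operatorname{DT}}
\newcommand\mass{\operatorname{mass}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\del}{\partial}
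\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\title[Sharp convergence for DT CV-structures]{Sharp convergence properties of the CV-structures of Donaldson-Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri and Stoppa proved that the CV-deformation of Joyce's generating function converges at large scale $\lambda$ if the Donaldson-Thomas invariants grow at most exponentially. We show that exponential growth is necessary and sufficient for a positive radius of convergence, at any central charge and any scale. We prove the decay of matrix elements which they expected, with the optimal exponent, and give a bound on the radius which is sharp at both ends of the range $0<\lambda<\infty$. For an acyclic quiver with an arrow the radius tends to zero like $1/\log(1/\lambda)$ in the conformal limit. We also construct a quiver with potential whose invariants grow superexponentially and whose CV-deformation diverges at every scale.
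\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The convergence problem}
Joyce \cite{joy} assembled the Donaldson-Thomas invariants of a Calabi-Yau threefold category into a holomorphic generating function $f(Z)$ of the central charge. In the triangulated case the symmetry $\dt(\alpha,Z)=\dt(-\alpha,Z)$ makes the components of $f(Z)$ infinite sums. Following Gaiotto, Moore and Neitzke \cite{gmn}, the papers \cite{fgs,bs} deform $\ad f(Z)$ to an operator $\cQ_\s(Z)$, which is part of a CV-structure in the sense of Hertling \cite{hert}. Its matrix elements are formal power series in $\s=(s_1,\dots,s_n)$. The value of interest is $\s=(1,\dots,1)$, and Joyce's function is the termwise limit of $\cQ_\s(\lambda Z)$ as $\lambda\to0$.

The main result of Barbieri and Stoppa \cite[Theorem 1.1]{bs} assumes that $\dt(\alpha,Z)$ grows at most exponentially in $\alpha$. It states that the matrix elements of $\cQ_\s(\lambda Z)$ converge on any given ball once $\lambda$ is large. On open sets where the growth and support conditions hold uniformly, their values at $\s=(1,\dots,1)$ are real-analytic, and each column of the matrix is bounded. Barbieri and Stoppa expect that the columns in fact tend to zero. In this paper we prove this, and we determine to what extent the growth condition and the restriction on $\lambda$ are needed.

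\subsection{Abstract setting}
Our setting is that of \cite{bs}. Let $\Gamma$ be a lattice with basis $\gamma_1,\dots,\gamma_n$ and an integral skew-symmetric form $\bra-,-\ket$ with kernel $\Gamma_0$. Write $|\alpha|$ for the $\ell^1$ norm, $\Gamma^+$ for the nonzero vectors with nonnegative coordinates, and $\Hom^+$ for the set of $Z\in\Hom(\Gamma,\C)$ mapping $\Gamma^+$ to the open upper half-plane $\HH$. We fix a function $\dt(\alpha,Z)$ which is the double of a positive continuous family of stability data on $\Hom^+$ (see section \ref{formalSec}).

We call $Z$ \emph{generic} if it sends non-proportional elements of $\Gamma^+$ to distinct rays. Generic charges are dense. A class $\alpha$ is \emph{active} at $Z$ if $\alpha\notin\Gamma_0$ and $\dt(\alpha,Z)\ne0$. Only active classes affect $\cQ_\s$, and we assume that there is at least one. We write
\[
\cQ_{\alpha,\beta}(\s,Z)=g(x_\alpha,\cQ_\s(Z)x_\beta)
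\]
for the matrix elements in the monomial basis.

\begin{definition}
The \emph{radius of convergence} $\rho(Z)$ is the supremum of the $r\geq0$ such that, for each $\beta$, the series $\cQ_{\alpha,\beta}(\s,Z)$ converge on the polydisc $\{|s_i|<r\}$ and are bounded there uniformly in $\alpha$.
\end{definition}

Uniformity in $\alpha$ is essential for a converse to \cite{bs}. If the active classes are pairwise orthogonal then every matrix element is a monomial, whatever their growth.

\begin{theorem}\label{equivThm}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $Z\in\Hom^+$ there is $A$ with $|\dt(\alpha,Z)|\le A^{|\alpha|}$ for all $\alpha\notin\Gamma_0$.
\item[(b)] There is $A$ with $|\dt(\alpha,Z)|\le A^{|\alpha|}$ for all $\alpha\notin\Gamma_0$ and all generic $Z$.
\item[(c)] $\rho(Z)>0$ for some $Z\in\Hom^+$.
\item[(d)] $\rho(Z)>0$ for all $Z\in\Hom^+$.
\end{enumerate}
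\end{theorem}

The growth condition of \cite{bs}, at a single point, implies (a).

\subsection{Radius of convergence and decay}
For generic $Z$ put
\[
m(Z)=\inf_{\alpha\text{ active}}\frac{|Z(\alpha)|}{|\alpha|},\qquad
M_Z(\gamma)=\inf\Big\{\sum_j|Z(\alpha_j)| : \gamma=\sum_j\alpha_j,\ \alpha_j\text{ active}\Big\}.
\]
Then $m(Z)\ge\min_i\Im Z(\gamma_i)>0$ and $M_Z(\gamma)\ge m(Z)|\gamma|$. If $\gamma$ is active then $M_Z(\gamma)=|Z(\gamma)|$.

\begin{theorem}\label{mainThm}
Assume the conditions of Theorem \ref{equivThm}. There are $c,\mu_0>0$, depending only on the lattice data and on the constant in \textup{(b)}, such that the following hold with $R(\mu)=c\,e^{2\mu}/\log(e+1/\mu)$.
\begin{enumerate}
\item[(i)] For generic $Z$ and all $\lambda>0$ we have $\rho(\lambda Z)\ge R(\lambda m(Z))$.
\item[(ii)] For generic $Z$, $\lambda\ge\lambda_0=\mu_0/m(Z)$ and $|s_i|\le1$ we have
\[
|\cQ_{\beta+\gamma,\beta}(\s,\lambda Z)|\le2|\beta|\,\lambda|Z(\gamma)|\,e^{-2(\lambda-\lambda_0)M_Z(\gamma)}.
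\]
\item[(iii)] If $Z$ is generic, $\gamma$ is active and $\bra\gamma,\beta\ket\ne0$, then as $\lambda\to\infty$
\[
|\cQ_{\beta+\gamma,\beta}((1,\dots,1),\lambda Z)|\sim\frac{|\bra\gamma,\beta\ket\dt(\gamma,Z)|}{2\sqrt\pi}\sqrt{\lambda|Z(\gamma)|}\;e^{-2\lambda|Z(\gamma)|}.
\]
\item[(iv)] Let $U\subset\Hom^+$ be open, with $m\ge\mu>0$ at its generic points. Then \textup{(i)} and \textup{(ii)} hold at all points of $U$, with $\mu$ and $\mu|\gamma|$ in place of $m(Z)$ and $M_Z(\gamma)$. The functions $\cQ_{\alpha,\beta}(\s,\lambda Z)$ are real-analytic on $\{|s_i|<R(\lambda\mu)\}\times U$.
\end{enumerate}
\end{theorem}

Part (ii) gives the decay expected in \cite{bs}, and (iii) shows that its exponent is optimal for every active class. Every point of $\Hom^+$, including those on walls, has a neighbourhood as in (iv).

\subsection{The conformal limit}
One would like to reach $\s=(1,\dots,1)$ for all $\lambda$ and then let $\lambda\to0$. Our next result shows that the logarithm in $R(\mu)$ is a real obstruction. For $\gamma_j\notin\Gamma_0$ the numbers $\dt(k\gamma_j)$ do not depend on $Z$.

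\begin{theorem}\label{smallThm}
Suppose that $\bra\gamma_1,\gamma_2\ket$, $\dt(\gamma_1)$ and $\dt(\gamma_2)$ are nonzero. Then for every $Z\in\Hom^+$
\[
\limsup_{\lambda\to0}\ \rho(\lambda Z)\log\frac1\lambda\ \le\ \frac{\pi}{|\bra\gamma_1,\gamma_2\ket|\,\min(|\dt(\gamma_1)|,|\dt(\gamma_2)|)}.
\]
\end{theorem}

\begin{corollary}\label{acyclicCor}
For an acyclic quiver with at least one arrow, $\rho(\lambda Z)\asymp1/\log(1/\lambda)$ as $\lambda\to0$, for every $Z\in\Hom^+$. If $Z$ is generic and only the simple representations are $Z$-stable, then
\[
\rho(\lambda Z)\asymp\frac{e^{2\lambda m(Z)}}{\log(e+1/\lambda)}\qquad\text{for }0<\lambda<\infty.
\]
The implied constants depend on the quiver and on $Z$.
\end{corollary}

So the restriction to large $\lambda$ cannot be removed, even for the quiver $A_2$. Note that Theorem \ref{smallThm} concerns convergence with bounds uniform in $\alpha$. We do not decide whether an individual matrix element must diverge for small $\lambda$, and we make no claim about $\lambda=0$ itself.

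\subsection{Application to quivers with potential}
The growth condition is not automatic for actual Donaldson-Thomas invariants.

\begin{theorem}\label{quiverThm}
There is a two-vertex quiver with a polynomial potential, with $\bra\gamma_1,\gamma_2\ket=\pm1$, such that $|\dt(\gamma_1+d\gamma_2,Z)|=d^d$ for all $d\ge1$ and all generic $Z$. For every $Z\in\Hom^+$ the single series $\cQ_{\gamma_1+\gamma_2,\gamma_1}(\s,Z)$ has unbounded terms whenever $s_1s_2\ne0$.
\end{theorem}

Our potential contains terms of degree one and two, and we count all finite-dimensional representations of its Jacobi algebra, not only the nilpotent ones.

\subsection{Relation to earlier work}
The integral equation and its expansion in trees come from \cite{gmn}, and their formal theory from \cite{fgs,bs}; see also \cite{ap}. Analytic solutions at large scale are studied by Garza \cite{garza} and, for model geometries, by Fredrickson and Zimet \cite{fz}. Sections \ref{estimatesSec} and \ref{sumSec} follow the strategy of \cite{bs}, with a different norm which loses nothing in the exponent and works at all scales.

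Kontsevich and Soibelman \cite{ks3} introduced analytic stability data, showed that they form an open and closed set, and suggested that they are characterised by exponential bounds. The equivalence of (a) and (b) belongs to this circle of ideas. Proposition \ref{wallProp} is a version of their analyticity of factors, uniform in the ray, combined with an argument of Bridgeland \cite{br}. The new point in Theorem \ref{equivThm} is the implication from (c), where only the operator $\cQ_\s$ at one point is known to converge.

The proof of Theorem \ref{smallThm} adapts two ideas from the thermodynamic Bethe ansatz: the long plateau in the ultraviolet limit \cite{zam}, and analytic continuation by deforming contours \cite{dorey}. Theorem \ref{quiverThm} starts from the Calogero-Moser relation \cite{wilson}.

\subsection{Plan of the paper}
Section \ref{formalSec} recalls the formal theory. Theorem \ref{mainThm} is proved under condition (b) in section \ref{sumSec}, using the estimates of section \ref{estimatesSec}. Theorems \ref{equivThm}, \ref{smallThm} and \ref{quiverThm} are proved in sections \ref{necessitySec}, \ref{conformalSec} and \ref{quiverSec} respectively.

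\section{Formal families and explicit formulae}\label{formalSec}

\subsection{Stability data}
Let $\mathfrak g_\Gamma$ be the Poisson algebra with basis $x_\alpha$, $\alpha\in\Gamma$, product $x_\alpha x_\beta=(-1)^{\bra\alpha,\beta\ket}x_{\alpha+\beta}$ and bracket $[x_\alpha,x_\beta]=\bra\alpha,\beta\ket x_\alpha x_\beta$. We normalise $g(x_\alpha,x_\beta)=\delta_{\alpha\beta}$. A central charge acts as the derivation $x_\alpha\mapsto Z(\alpha)x_\alpha$. The elements
\[
u_i=s_ix_{\gamma_i},\qquad v_i=s_ix_{-\gamma_i}
\]
generate a power series ring $\C\pow{u,v}\subset\mathfrak g_\Gamma\pow\s$, on which we use the norms $\|\sum f_{ab}u^av^b\|_r=\sum|f_{ab}|r^{|a|+|b|}$. For $\alpha=\sum a_i\gamma_i\in\pm\Gamma^+$ put $\xi_\alpha=x_\alpha\prod s_i^{|a_i|}$. Up to sign this is $u^\alpha$ or $v^{-\alpha}$.

The function $\dt(\alpha,Z)$ is even in $\alpha$ and vanishes outside $\pm\Gamma^+$. Each ray $\ell\subset\C^*$ carries the automorphism $S_\ell=\exp(-\ad\sum_{Z(\alpha)\in\ell}\dt(\alpha,Z)\xi_\alpha)$. For generic $Z$ we have
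\begin{equation}\label{stokes}
S_\ell(x_\beta)=x_\beta\exp\sum_{Z(\alpha)\in\ell}\bra\beta,\alpha\ket\dt(\alpha,Z)\xi_\alpha .
\end{equation}
Continuity of the family \cite[section 2.3]{ks} gives the wall-crossing formula: the product
\[
\bS=S_{\ell_1}\circ S_{\ell_2}\circ\cdots
\]
over the rays in $\HH$, in counterclockwise order, is independent of $Z$. The factorisation is unique. So for $\alpha\notin\Gamma_0$ and generic $Z$, the number $\dt(\alpha,Z)$ depends only on the ordering of the rays of the classes of norm at most $|\alpha|$.

\subsection{The CV-deformation}
Let $Z$ be generic, and put $\ell_\alpha=\R_{>0}Z(\alpha)$ and $E_\alpha(w)=\exp(-Z(\alpha)/w-\bar Z(\alpha)w)$. The equation
\begin{equation}\label{tba}
y_\beta(z)=\sum_\alpha\frac{\bra\beta,\alpha\ket\dt(\alpha,Z)\xi_\alpha}{2\pi i}\int_{\ell_\alpha}\frac{dw}{w}\frac{z}{w-z}E_\alpha(w)e^{y_\alpha(w)}
\end{equation}
has a unique solution in $\C\pow{u,v}$, and it is linear in $\beta$. It is a sum over rooted trees $T$ whose vertices $j$ carry labels $\alpha_j$, with root label $\alpha_T$:
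\[
y_\beta=\sum_T\bra\beta,W_T\ket H_T(z)\xi_T,\qquad \xi_T=\prod_{j\in T}\xi_{\alpha_j}.
\]
Writing $T'\prec T$ for the trees obtained by deleting the root, we have
\begin{align*}
W_T&=\frac{\alpha_T}{|\Aut T|}\prod_{j\in T}\dt(\alpha_j,Z)\prod_{j\to k}\bra\alpha_j,\alpha_k\ket,\\
H_T(z)&=\frac1{2\pi i}\int_{\ell_{\alpha_T}}\frac{dw}{w}\frac{z}{w-z}E_{\alpha_T}(w)\prod_{T'\prec T}H_{T'}(w).
\end{align*}
We only consider trees whose labels are active and whose adjacent labels pair nontrivially, since the others contribute zero. Adjacent vertices then have distinct rays. Put
\[
\gamma_T=\sum_j\alpha_j,\qquad\deg T=\sum_j|\alpha_j|,\qquad\mass T=\sum_j|Z(\alpha_j)|.
\]

Define $\C\pow\s$-linear automorphisms by $X(z)(x_\beta)=x_\beta E_\beta(z)e^{y_\beta(z)}$. We use three formal facts from \cite[sections 3 and 4]{fgs} and \cite[sections 3.2 and 4.1]{bs}.
\begin{enumerate}
\item[(F1)] When $z$ crosses $\ell$ counterclockwise, $X$ is replaced by $X\circ S_\ell$.
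\item[(F2)] There are derivations $\cQ=\cQ_\s(Z)$ and $B$, independent of $z$, with
\[
z\del_zX=\big(z^{-1}Z+\cQ-z(\bar Z+B)\big)\circ X .
\]
We have $\cQ(x_\beta)=q_\beta x_\beta$ and $B(x_\beta)=b_\beta x_\beta$, where $q_\beta,b_\beta\in\C\pow{u,v}$ have no constant term.
\item[(F3)] The coefficients of $q_\beta$ extend to real-analytic functions on $\Hom^+$.
\end{enumerate}
(Replacing $z$ by $-z$ gives the signs of the connection as displayed in \cite{bs}, and does not change the residue $\cQ$.) In terms of $y$, (F2) reads
\begin{equation}\label{transport}
z\del_zy_\beta-(z^{-1}Z-z\bar Z)y_\beta=q_\beta-zb_\beta+(\cQ-zB)y_\beta .
\end{equation}
Write $H_T'(0)$ and $y'_\beta(0)$ for the limits of $H_T(z)/z$ and $y_\beta(z)/z$ as $z\to0$ along $\R$. Then \eqref{transport} gives
\begin{equation}\label{qFormula}
q_\beta=-Z\big(y_\beta'(0)\big)=-\sum_T\bra\beta,W_T\ket Z(\gamma_T)H_T'(0)\xi_T .
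\end{equation}
In terms of the modified Bessel function $K_1$, the one-vertex tree labelled $\alpha$ contributes
\begin{equation}\label{oneVertex}
\frac1{\pi i}\bra\alpha,\beta\ket\dt(\alpha,Z)|Z(\alpha)|K_1(2|Z(\alpha)|)\,\xi_\alpha .
\end{equation}

The coefficient of $u^av^b$ in $q_\beta$ is, up to sign, that of $\s^{a+b}$ in $\cQ_{\beta+a-b,\beta}$. Cauchy's estimates therefore give
\begin{equation}\label{rhoFormula}
\rho(Z)=\sup\{r:\|q_{\gamma_i}\|_r<\infty\text{ for all }i\}.
\end{equation}

\section{Estimates on graph integrals}\label{estimatesSec}

\begin{proposition}\label{graphProp}
There is an absolute constant $C_0\ge1$ such that, with $\nu(M)=C_0e^{-2M}\log(e+1/M)$, we have for all generic $Z$ and all $T$
\[
|H_T'(0)|\le\big(1+|Z(\alpha_T)|^{-1}\big)\prod_{j\in T}\nu(|Z(\alpha_j)|).
\]
Suppose that we keep the contours but replace $Z,\bar Z$ in the integrands by $Z',Z''$, where $|Z'(\alpha)-Z(\alpha)|$ and $|Z''(\alpha)-\bar Z(\alpha)|$ are at most $|Z(\alpha)|/2$ for active $\alpha$. Then the same bound holds with $C_0\log(e+1/M)$ in place of $\nu(M)$.
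\end{proposition}

\begin{proof}
Write $Z(\alpha_T)=Me^{i\theta_T}$, $E(t)=e^{-2M\cosh t}$ and
\[
f_T(t)=E(t)\prod_{T'\prec T}H_{T'}(e^{t+i\theta_T}).
\]
Then $H_{T'}(e^{t+i\theta_T})=I_\theta f_{T'}(t)$, where $\theta\in(0,2\pi)$ is congruent to $\theta_{T'}-\theta_T$ and
\[
I_\theta f(t)=\frac1{2\pi i}\int_\R\frac{f(t')\,dt'}{e^{t'-t+i\theta}-1}.
\]
The Wiener norm $\|f\|_\cF=\frac1{2\pi}\|\hat f\|_1$ is submultiplicative and satisfies Carlson's inequality $\|f\|_\infty\le\|f\|_\cF\le(\|f\|_2\|f'\|_2)^{1/2}$. The norm $\|f\|_{C^1}=\|f\|_\infty+\|f'\|_\infty$ is also submultiplicative.

Euler's integral $\int_\R e^{ax}(1+e^x)^{-1}dx=\pi/\sin\pi a$ shows that $I_\theta-I_\pi$ is the Fourier multiplier $(e^{k(\theta-\pi)}-1)/(2\sinh\pi k)$, which has modulus at most $1$. The kernel of $I_\pi$ is smooth and bounded. So $I_\theta f=a+b$, where $a=(I_\theta-I_\pi)f$ and $b=I_\pi f$ satisfy
\[
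\|a\|_\cF\le\|f\|_\cF,\qquad\|b\|_{C^1}\le\|f\|_1,
\]
uniformly in $\theta$.

Put $\|f\|_*=\|f\|_1+\|f\|_\cF$. For any $C^1$ function $b$, Carlson's inequality gives
\[
\|Eb\|_*\le N(E)\|b\|_{C^1},\qquad N(E)=\|E\|_1+\|E\|_2^{1/2}(\|E\|_2+\|E'\|_2)^{1/2}.
\]
Also $\|fa\|_*\le\|f\|_*\|a\|_\cF$. Expanding $f_T=E\prod(a_{T'}+b_{T'})$ we obtain
\[
\|f_T\|_*\le N(E)\prod_{T'\prec T}\|f_{T'}\|_* .
\]
Now $\|E\|_1=2K_0(2M)$, $\|E\|_2^2=2K_0(4M)$ and $\|E'\|_2^2=2MK_1(4M)$. The asymptotics of $K_0,K_1$ at $0$ and $\infty$ give $N(E)\le\nu(M)$ for a suitable $C_0$. By induction $\|f_T\|_*\le\prod_j\nu(|Z(\alpha_j)|)$. At the root,
\[
|H_T'(0)|\le\frac1{2\pi}\int_\R e^{-t}|f_T|\,dt\le\frac{K_1(2M)}{\pi}\prod_{T'\prec T}\|f_{T'}\|_*,
\]
and $K_1(2M)\le(1+1/M)\nu(M)$ after enlarging $C_0$.

For the second statement the argument is the same, with a function $E$ satisfying $|E|\le e^{-M\cosh t}$ and $|E'|\le3M\cosh t\;e^{-M\cosh t}$. These give $N(E)\le C_0\log(e+1/M)$ and $\int e^{-t}|E|\,dt\le2K_1(M)\le2/M$.
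\end{proof}

\section{Summation over trees and convergence}\label{sumSec}

In this section we assume condition (b). Choose $\varkappa$ with $|\bra\alpha,\beta\ket|\le\varkappa|\alpha||\beta|$, and $\delta>0$ with $\varkappa\sum_{\alpha\in\Gamma}|\alpha|(eA\delta)^{|\alpha|}\le1$. The next lemma is a form of the Koteck\'y-Preiss criterion \cite{kp}; compare \cite[section 6]{bs}.

\begin{lem}\label{treeLem}
For generic $Z$ we have $\sum_T|\bra\beta,W_T\ket|\,\delta^{\deg T}\le|\beta|$.
\end{lem}

\begin{proof}
Let $\Sigma_\beta^{(k)}$ be the sum over trees with at most $k$ generations, so $\Sigma^{(0)}_\beta=0$. The exponential formula gives
\[
\Sigma_\beta^{(k+1)}=\sum_\alpha|\bra\beta,\alpha\ket\dt(\alpha,Z)|\,\delta^{|\alpha|}\exp\Sigma_\alpha^{(k)} .
\]
If $\Sigma_\alpha^{(k)}\le|\alpha|$ for all $\alpha$, the right hand side is at most $|\beta|$ by the choice of $\delta$.
\end{proof}

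\begin{proof}[Proof of Theorem \ref{mainThm}, assuming \textup{(b)}]
Take $c=\delta/C_0$, and $\mu_0\ge1$ with $R(\mu_0)\ge2$. If $|Z(\alpha)|\ge\mu|\alpha|$ then
\begin{equation}\label{nuBound}
\nu(|Z(\alpha)|)\le C_0\log(e+1/\mu)e^{-2\mu|\alpha|}\le\big(\delta/R(\mu)\big)^{|\alpha|}.
\end{equation}
So for generic $Z$ with $m(Z)\ge\mu$, Proposition \ref{graphProp} and Lemma \ref{treeLem} give
\begin{equation}\label{sumBound}
\sum_T|\bra\beta,W_T\ket H_T'(0)|\,R(\mu)^{\deg T}\le(1+1/\mu)|\beta|.
\end{equation}
Since $|Z(\gamma_T)|\le\max_i|Z(\gamma_i)|\deg T$, formula \eqref{qFormula} shows that $\|q_\beta\|_r<\infty$ for $r<R(\mu)$. Applied to $\lambda Z$ this proves (i).

For $\lambda\ge\lambda_0$ we have $\nu(\lambda M)\le e^{-2(\lambda-\lambda_0)M}\nu(\lambda_0M)$. Applying \eqref{nuBound} to $\lambda_0Z$ and $\mu_0$ yields
\begin{equation}\label{massBound}
\sum_T|\bra\beta,W_T\ket H_T'(0;\lambda Z)|\,e^{2(\lambda-\lambda_0)\mass T}\le2|\beta|,
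\end{equation}
where the mass is computed with $Z$. The trees occurring in $\cQ_{\beta+\gamma,\beta}$ have $\gamma_T=\gamma$, and so $\mass T\ge M_Z(\gamma)$. This proves (ii), with the left side replaced by the sum of the moduli of the coefficients.

A tree with $\gamma_T=\gamma$ and at least two vertices involves two distinct rays, so $\mass T>|Z(\gamma)|$. Only finitely many trees have mass below a given bound, so in fact $\mass T\ge|Z(\gamma)|+\eta$ for some fixed $\eta>0$. By \eqref{massBound} these trees contribute $O(\lambda e^{-2\lambda(|Z(\gamma)|+\eta)})$. Now (iii) follows from \eqref{oneVertex} and $K_1(x)\sim\sqrt{\pi/2x}\,e^{-x}$.

For (iv), the same arguments bound sums of moduli of coefficients at the generic points of $U$, with $\mu$ in place of $m(Z)$. By (F3) and Fatou's lemma these bounds extend to all of $U$. It remains to prove real-analyticity, and by rescaling we may take $\lambda=1$.

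Fix $Z_*\in U$ and $r<R(\mu)$. Choose a generic $Z_0\in U$ and $\eps<\mu/2$ such that the polydisc $\Delta=\{Z:|Z(\gamma_i)-Z_0(\gamma_i)|<\eps\}$ contains $Z_*$ and lies in $U$. In \eqref{qFormula} at $Z_0$, keep the weights and contours and replace $(Z_0,\bar Z_0)$ by $(Z',Z'')\in\Delta\times\bar\Delta$, where the bar denotes conjugation. Each coefficient of degree $k$ becomes a holomorphic function $\tilde q(Z',Z'')$. By the second part of Proposition \ref{graphProp} and Lemma \ref{treeLem} we have $|\tilde q|\le Cr_0^{-k}$, with $C$ and $r_0>0$ independent of the coefficient.

For generic $Z$ close enough to $Z_0$, depending on $k$, the weights of trees of degree $k$ are unchanged and their contours can be rotated to those of $Z$. So $\tilde q(Z,\bar Z)$ is the corresponding coefficient of $q_\beta$ at $Z$. By (F3) this holds on all of $\Delta$, and hence $|\tilde q(Z,\bar Z)|\le C'r^{-k}$ there by \eqref{sumBound}. Apply the two-constants theorem in each of the $2n$ real coordinates of $Z$. For any $r'<r$ it gives $|\tilde q|\le C''r'^{-k}$ on a complex neighbourhood of $(Z_*,\bar Z_*)$ which does not depend on the coefficient. So the matrix elements are normally convergent series of holomorphic functions on that neighbourhood, for $|s_i|<r'$.
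\end{proof}

\section{Necessity of exponential growth}\label{necessitySec}

\subsection{Convergence of the wall-crossing invariant}
Consider automorphisms $\Phi$ of $\C\pow u$ of the form $\Phi(u_i)=u_ie^{\phi_i}$. Write $\Log\Phi=\phi=(\phi_1,\dots,\phi_n)$ and $\|\phi\|_r=\max_i\|\phi_i\|_r$. We have
\begin{equation}\label{compose}
\Log(\Phi\circ\Psi)=\phi+\psi(ue^\phi),\qquad \|\psi(ue^\phi)\|_r\le\|\psi\|_{er}\ \text{ if }\|\phi\|_r\le1.
\end{equation}
Say that $\Phi$ is \emph{controlled by} $K\geq1$ if $\|\phi\|_{1/K}\le K$, and \emph{convergent} if this holds for some $K$. Products and inverses of automorphisms controlled by $K$ are controlled by a constant depending only on $K$. Indeed, we can remove constant terms by rescaling $u$, then shrink the radius and apply \eqref{compose}. For the inverse one solves $\psi=-\phi(ue^\psi)$ degree by degree.

\begin{proposition}\label{wallProp}
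Condition \textup{(a)} implies that $\bS$ is convergent. If $\bS$ is convergent then \textup{(b)} holds.
\end{proposition}

\begin{proof}
Each $S_\ell$ is the time one flow of a vector field $V_\ell$ with
\[
V_\ell(\log u_i)=\sum_{Z(\alpha)\in\ell}\bra\gamma_i,\alpha\ket\dt(\alpha,Z)\xi_\alpha .
\]
Under (a) there is $r>0$ with $\sum_{\ell\subset\HH}\|V_\ell(\log u)\|_{er}<1$. Any finite composition of these flows is then defined on the polydisc of radius $r$, and moves each $\log u_i$ by less than $1$. Cauchy's estimates bound the coefficients of $\sigma=\Log\bS$, so $\bS$ is convergent.

Conversely, suppose $\|\sigma\|_{er}\le1$. Let $Z$ be generic and $\ell\subset\HH$. Write $\bS=S_<\circ S_\ell\circ S_>$ and $\phi=\Log S_<^{-1}$. By \eqref{compose},
\[
\phi+\sigma(ue^\phi)=\Log S_\ell+(\Log S_>)(ue^{\Log S_\ell}).
\]
The monomials of $\phi$ have rays before $\ell$, those of $\Log S_\ell$ lie on $\ell$, and those of the last term have rays after $\ell$. If $\Pi_<$ and $\Pi_\ell$ are the projections to the first two sets of monomials, then
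\[
\phi=-\Pi_<\,\sigma(ue^\phi),\qquad\Log S_\ell=\Pi_\ell\,\sigma(ue^\phi).
\]
The projections do not increase $\|\cdot\|_r$, and $\sigma$ has no constant term. Induction on the degree gives $\|\phi\|_r\le1$, and then $\|\Log S_\ell\|_r\le1$. By \eqref{stokes} we get $|\dt(\alpha,Z)|\le r^{-|\alpha|}$ for $\alpha\notin\Gamma_0$.
\end{proof}

\subsection{Recovering the connection from its residue}
We must reconstruct $B$ and $y$ from $\cQ$ alone. The nonlinear term in \eqref{transport} loses one derivative in $u$. The next lemma regains it, by using that $y$ is holomorphic in $z$.

\begin{lem}\label{odeLem}
Let $0<\eta\le\pi/2$, $|\vartheta|\le\pi/2-\eta$, $M>0$ and $b\in\C$. Let $y$ be holomorphic near the strip $|\Im t|\le\pi/2$ and bounded on it, with
\[
y'-2M\sinh(t-i\vartheta)\,y=h(t)+be^t,\qquad|h(t)|\le H\cosh\Re t .
\]
Then $|b|\le H$ and $M\|y\|_\infty\le C_\eta H$, where $C_\eta$ depends only on $\eta$.
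\end{lem}

\begin{proof}
Translate $t$ by $i\vartheta$. The strip now contains $\R$, its boundary satisfies $\eta\le|\Im t|\le\pi-\eta$, and after changing the phase of $b$ we have
\[
(ye^{-2M\cosh t})'=(h+be^t)e^{-2M\cosh t}.
\]
Integrate over $\R$. Since $e^t$ and $\cosh t$ have the same integral against $e^{-2M\cosh t}$, we get $|b|\le H$. Hence $|h+be^t|\le3H\cosh\Re t\le3H(1+|\sinh t|)$.

Let $t$ be a boundary point with $\Re t\ne0$, and define a path $t_x$, $x\ge0$, by $t_0=t$ and $\cosh t_x=\cosh t+x$. Along it $\Im\cosh t_x=\sinh\Re t_x\,\sin\Im t_x$ is a nonzero constant. So $\Im t_x$ keeps its sign, and $dt_x/dx=1/\sinh t_x$ shows that $|\Im t_x|$ decreases. The path therefore stays in the strip, and integrating along it gives
\[
|y(t)|\le3H\int_0^\infty e^{-2Mx}\big(1+|\sinh t_x|^{-1}\big)dx .
\]
Put $d=1-\cos\eta$. From $|\cosh t\pm1|=\cosh\Re t\pm\cos\Im t$ we get $|\cosh t_x+1|\ge d$ and $D:=|\cosh t-1|\ge d$. So $|\sinh t_x|^2\ge d\,|x-D|$. Splitting the integral according to whether $|x-D|\ge D/2$,
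\[
\int_0^\infty\frac{e^{-2Mx}\,dx}{|x-D|^{1/2}}\le\frac1{M\sqrt{2D}}+2\sqrt{2D}\,e^{-MD}\le\frac4{M\sqrt D}.
\]
Thus $M|y|\le3H(1/2+4/d)$ on the boundary. The Phragm\'en-Lindel\"of principle extends this to the strip.
\end{proof}

\begin{proposition}\label{converseProp}
If $\rho(Z_*)>0$ for some $Z_*\in\Hom^+$, then $\bS$ is convergent.
\end{proposition}

\begin{proof}
The derivations in (F2) preserve the ideal $(v_1,\dots,v_n)$, and we set $v=0$ throughout. Write $(q_{\gamma_i})_i=\sum_{\alpha\in\Gamma^+}q^\alpha u^\alpha$, and define $b^\alpha$ and $y^\alpha$ in the same way. We use the maximum norm on $\C^n$.

Fix a compact neighbourhood $\mathcal N$ of $Z_*$. There are $\eta,\mu>0$ such that $\eta\le\arg Z(\alpha)\le\pi-\eta$ and $|Z(\alpha)|\ge\mu|\alpha|$ for $Z\in\mathcal N$, $\alpha\in\Gamma^+$. Put $C_1=1+C_\eta/\mu$ and $\eps=1/(10C_1^2)$. By \eqref{rhoFormula} we can choose $r>0$ with $\sum|q^\alpha(Z_*)|r^{|\alpha|}\le\eps/2$.

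Fix $k\geq1$. By (F3) there is a generic $Z\in\mathcal N$ with $\sum_{|\alpha|\le k}|q^\alpha(Z)|r^{|\alpha|}\le\eps$. We work at this $Z$. All remaining contours lie in $\HH$, so each $y^\alpha$ is holomorphic and bounded on the closed lower half-plane minus the origin. Put $z=-ie^t$ and $Z(\alpha)=iMe^{i\vartheta}$. The coefficient of $u^\alpha$ in \eqref{transport} is
\[
\del_ty^\alpha-2M\sinh(t-i\vartheta)y^\alpha=ie^tb^\alpha+q^\alpha+\sum_{\alpha'+\alpha''=\alpha}\big((q^{\alpha'}+ie^tb^{\alpha'})\cdot\alpha''\big)y^{\alpha''},
\]
where the dot is the standard pairing in the basis $\gamma_i$. Lemma \ref{odeLem} gives
\[
|b^\alpha|+|\alpha|\,\|y^\alpha\|_\infty\le C_1\Big(|q^\alpha|+\sum_{\alpha'+\alpha''=\alpha}(|q^{\alpha'}|+2|b^{\alpha'}|)\,|\alpha''|\,\|y^{\alpha''}\|_\infty\Big).
\]
So the sums $e_j=\sum_{|\alpha|\le j}(|b^\alpha|+|\alpha|\|y^\alpha\|_\infty)r^{|\alpha|}$ satisfy
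\[
e_0=0,\qquad e_j\le C_1\big(\eps+(\eps+2e_{j-1})e_{j-1}\big)\quad(1\le j\le k).
\]
By induction $e_k\le2C_1\eps\le1$.

Let $G$ be the parallel transport of the equation in (F2) along the upper half of the unit circle, from $1$ to $-1$. By (F1) we have
\[
X(-1)=G\circ X(1)\circ\bS .
\]
Truncate $q$, $b$ and $y$ in degree $k$. This does not change $\Log\bS$ in degrees at most $k$. Since $e_k\le1$, the truncated $X(\pm1)$ are controlled by a constant independent of $k$. The transport $G$ becomes the flow of a time-dependent vector field, whose action on $\log u_i$ is bounded on the polydisc of radius $r$ independently of $k$. By Cauchy's estimates on a smaller polydisc, $G$ is controlled in the same way. Hence the part of $\Log\bS$ of degree at most $k$ is controlled independently of $k$. As $\bS$ does not depend on $Z$, it is convergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivThm}]
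Proposition \ref{wallProp} shows that (a), (b) and the convergence of $\bS$ are equivalent. Section \ref{sumSec} shows that (b) implies (d), and (d) implies (c) trivially. Proposition \ref{converseProp} closes the circle.
\end{proof}

\section{The conformal limit}\label{conformalSec}

In this section we prove Theorem \ref{smallThm}. We may assume condition (b), since otherwise $\rho$ vanishes identically. The idea is that for small $\lambda$ the integral equation approximates an ordinary differential equation whose solution has a pole. By bending the contours we continue $q$ all the way round this pole, with estimates, and then apply Cauchy's theorem.

\subsection{Reduction to two rays}
Set all variables to zero except $a_1=u_1$ and $a_2=v_2$. Only the positive multiples of $\eta_1=\gamma_1$ and $\eta_2=-\gamma_2$ survive as labels. For $j=1,2$ write
\[
j'=3-j,\qquad\kappa_j=\bra\eta_j,\eta_{j'}\ket,\qquad d_j=\dt(\gamma_j),\qquad Z_j=Z(\eta_j)=M_je^{i\theta_j},
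\]
and let $\phi_j(x)=\sum_kk\dt(k\gamma_j)x^k=d_jx+O(x^2)$, a convergent series. Put $\eps=\lambda^2$. After substituting $\lambda z$ for $z$, equations \eqref{tba} and \eqref{qFormula} for $\lambda Z$ become
\begin{equation}\label{twoRay}
y_j(z)=\frac{\kappa_j}{2\pi i}\int_{e^{i\theta_{j'}}\R_{>0}}\frac{dw}{w}\frac z{w-z}\,\phi_{j'}\big(a_{j'}e^{-Z_{j'}/w-\eps\bar Z_{j'}w+y_{j'}(w)}\big)
\end{equation}
and
\[
q:=q_{\gamma_1}=-\cZ\,y_1'(0),\qquad\cZ=Z_1a_1\del_{a_1}+Z_2a_2\del_{a_2}.
\]
The two rays lie in opposite half-planes, so by continuity these formulae hold for all $Z\in\Hom^+$. The following identity is a form of the CV equation for the derivative of $\cQ$.

\begin{lem}\label{cvLem}
Let $J$ be the matrix $\big(\delta_{jk}+a_k\del_{a_k}y_j(\infty)\big)$, and regard $\bar Z$ as the column vector $(\bar Z_1,\bar Z_2)$. Then $\del_\eps q=\cZ(J^{-1}\bar Z)_1$ as formal series in $a$.
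\end{lem}

\begin{proof}
Put $\Upsilon_j=\log a_j-Z_j/z-\eps\bar Z_jz+y_j$. Let $\cK$ be the linearisation of the right hand side of \eqref{twoRay} with respect to $\Upsilon$. It raises the degree in $a$, so $1-\cK$ is invertible. The matrix $\mathcal J(z)=(a_k\del_{a_k}\Upsilon_j)$ satisfies $(1-\cK)\mathcal J=I$, and $(1-\cK)\del_\eps\Upsilon=-z\bar Z$.

Put $\psi=z^{-1}\del_\eps\Upsilon$. The identity $w/(w-z)=1+z/(w-z)$ gives $z^{-1}\cK(z\psi)=\cK\psi-(\cK\psi)(\infty)$. So $(1-\cK)\psi$ equals the vector $\psi_0=-\bar Z-(\cK\psi)(\infty)$, which is independent of $z$. It follows that $\psi=\mathcal J\psi_0$, $\psi(0)=\psi_0$ and $\psi(\infty)=-\bar Z$. Hence $\psi(0)=-J^{-1}\bar Z$. On the other hand $\psi(0)=-\bar Z+\del_\eps y'(0)$. Now apply $\cZ$.
\end{proof}

\subsection{The limiting equation}
Consider the system
\begin{equation}\label{limitOde}
\dot y_1=\zeta_2e^{y_2},\qquad\dot y_2=\zeta_1e^{y_1},\qquad y(0)=0.
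\end{equation}
Its solution at time $t$ is $y^\infty(t\zeta_1,t\zeta_2)$, where
\[
y^\infty_{1,2}=-\log D\mp\frac{\zeta_1-\zeta_2}2,\qquad
D=\frac{\zeta_1e^{(\zeta_2-\zeta_1)/2}-\zeta_2e^{(\zeta_1-\zeta_2)/2}}{\zeta_1-\zeta_2}.
\]
The function $D$ is entire and symmetric. Put $\del_k=\zeta_k\del_{\zeta_k}$ and $J^\infty=(\delta_{jk}+\del_ky_j^\infty)$. The flow is divergence free in logarithmic coordinates, so $\det J^\infty=1$. Let $P(\zeta)$ be the restriction of $(Z_1\del_1+Z_2\del_2)((J^\infty)^{-1}\bar Z)_1$ to the diagonal $\zeta_1=\zeta_2=\zeta$.

\begin{lem}\label{poleLem}
The function $P$ is rational. It has exactly one finite pole, at $\zeta=1$.
\end{lem}

\begin{proof}
We have $((J^\infty)^{-1}\bar Z)_1=\bar Z_1-\frac12(\bar Z_1+\bar Z_2)\zeta_2-(\bar Z_1-\bar Z_2)\del_2\log D$. For $\zeta_{1,2}=\zeta e^{\pm x}$ one finds
\[
D=1-\zeta+\tfrac12x^2\big(\zeta^2-\zeta-\tfrac13\zeta^3\big)+O(x^4).
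\]
On functions even in $x$, at $x=0$, the operator $(Z_1\del_1+Z_2\del_2)\del_2$ acts as $\frac14((Z_1+Z_2)(\zeta\del_\zeta)^2-(Z_1-Z_2)\del_x^2)$. Hence
\[
P(\zeta)=-|Z_2|^2\zeta+\frac{\bar Z_1-\bar Z_2}4\Big((Z_1+Z_2)\Big(\frac{\zeta}{(1-\zeta)^2}-\zeta\Big)-\frac{(Z_1-Z_2)\zeta^3}{3(1-\zeta)}\Big).
\]
Since $Z_1-Z_2=Z(\gamma_1+\gamma_2)\ne0$, there is a double pole if $Z_1+Z_2\ne0$, and a simple pole otherwise.
\end{proof}

\subsection{Analytic continuation}
Let $N>0$ be large, and put
\begin{equation}\label{scaling}
\eps=e^{-N\Lambda},\qquad a_j=-\frac{2\pi i}{\kappa_{j'}d_jN}\,\zeta_j .
\end{equation}
We allow complex $\Lambda$ by using the contours $w=e^{i\theta_j+Nc(t)}$, $t\in\R$, where $c(t)=t+ih(t)$. Here $h$ is continuous and piecewise linear, zero near $-\infty$, and constant near $+\infty$ with $N|h-\Im\Lambda|<\pi/2$. The two contours are disjoint for every $h$. By Cauchy's theorem the Taylor coefficients of $q$ and $J$, which are finite sums of iterated integrals, do not depend on $h$. So they are entire functions of $\Lambda$, and Lemma \ref{cvLem} remains valid.

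Let $F_N(\Lambda,\tau)$ be the restriction of $q$ to $\zeta_1=\zeta_2=1/\tau$. It is a power series in $1/\tau$. By an \emph{arc} we mean a curve $\cC=\{t+ih(t):0\le t\le t_1\}$ with $h$ continuous and piecewise linear, and $h(0)=0$.

\begin{proposition}\label{contProp}
Let $\cC$ be an arc from $0$ to $\Lambda_1$. Let $\cD\subset\PP^1$ be a connected open set containing $\infty$, with closure disjoint from $\cC$. For all large $N$ and all $\Lambda\in\cC$, the series $F_N(\Lambda,\cdot)$ converges near $\infty$ and continues holomorphically to $\cD$. For fixed $\Lambda\in\cC\setminus\{\Lambda_1\}$ we have, uniformly on $\cD$,
\[
\lim_{N\to\infty}e^{N\Lambda}\big(F_N(\Lambda,\tau)-F_N(\Lambda_1,\tau)\big)=P(\Lambda/\tau).
\]
\end{proposition}

\begin{proof}
Given $\Lambda\in\cC$, let $c(t)$ parametrise $\cC$ on $I=[0,\Re\Lambda]$, and extend $h$ by constants outside $I$. On these contours \eqref{twoRay} is a fixed point equation $y=\Phi_N(y)$ for bounded continuous maps $y\colon\R\to\C^2$, with
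\[
\Phi_N(y)_j(t)=\frac{\kappa_j}{2\pi i}\int_\R k_j(t,t')\,N\phi_{j'}\big(a_{j'}E_{j'}(t')e^{y_{j'}(t')}\big)\,c'(t')\,dt',
\]
where
\[
k_j(t,t')=\frac1{e^{i(\theta_{j'}-\theta_j)+N(c(t')-c(t))}-1},\qquad
E_j=\exp\big(-M_je^{-Nc}-M_je^{N(c-\Lambda)}\big).
\]
The following estimates are uniform in $\Lambda\in\cC$.
\begin{enumerate}
\item[$\bullet$] Since $h$ is Lipschitz and $e^{i(\theta_1-\theta_2)}\ne1$, the denominator of $k_j$ is bounded away from zero. Thus $|k_j(t,t')+\mathbf 1_{t'<t}|\le Ce^{-N|t-t'|}$.
\item[$\bullet$] The $E_j$ are uniformly bounded, and $\|E_j-\mathbf 1_I\|_{L^1}=O(1/N)$.
\item[$\bullet$] For bounded $x$ and $\zeta$ we have $\frac{\kappa_j}{2\pi i}N\phi_{j'}(a_{j'}x)=-\zeta_{j'}x+O(|x|^2/N)$.
\end{enumerate}
Therefore $\Phi_N=\Phi_\infty+O(1/N)$ in the supremum norm, uniformly for bounded $y$ and $\zeta$, where
\[
\Phi_\infty(y)_j(t)=\int_{I\cap(-\infty,t]}\zeta_{j'}e^{y_{j'}(t')}c'(t')\,dt' .
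\]
Both maps are holomorphic in $y$, so the same estimate holds for their derivatives.

The equation $y=\Phi_\infty(y)$ is \eqref{limitOde} along $\cC$. On the diagonal $D(t/\tau,t/\tau)=1-t/\tau$. So the set $\{(1/\tau,1/\tau):\tau\in\overline\cD\}$ has a neighbourhood $\mathcal O\subset\C^2$ on which there is a fixed point $y^*$, holomorphic in $\zeta$ and bounded uniformly in $\Lambda$. The derivative $\mathcal L=\Phi_\infty'(y^*)$ is a Volterra operator, so $(1-\mathcal L)^{-1}$ is uniformly bounded. For large $N$ the map
\[
y\mapsto y-(1-\mathcal L)^{-1}(y-\Phi_N(y))
\]
is then a contraction of a small ball about $y^*$, of radius independent of $N$. It gives a solution $y^N=y^*+O(1/N)$ of $y=\Phi_N(y)$, holomorphic in $\zeta\in\mathcal O$. This solution vanishes at $\zeta=0$, so its Taylor series there is the formal solution.

The integrals defining $y'(0)$ and $y(\infty)$ converge for $y^N$, because $E_j$ decays doubly exponentially. This continues $q$ and $J$ to $\mathcal O$, and proves the first claim. After shrinking $\mathcal O$, Cauchy's estimates give $J=J^\infty(\Lambda\zeta)+O(1/N)$, together with its derivatives. So by Lemma \ref{cvLem} the restriction of $\del_\eps q$ to the diagonal continues to $\cD$, where it equals $P(\Lambda/\tau)+O(1/N)$. Integrating along $\cC$,
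\[
F_N(\Lambda,\tau)-F_N(\Lambda_1,\tau)=\int_\Lambda^{\Lambda_1}Ne^{-N\Lambda'}\big(P(\Lambda'/\tau)+O(1/N)\big)\,d\Lambda' .
\]
This holds near $\tau=\infty$, and hence on $\cD$. As $\cC$ is a Lipschitz graph, $Ne^{-N(\Lambda'-\Lambda)}d\Lambda'$ is an approximate identity at $\Lambda$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallThm}]
Take $\Lambda=1$ and $N=2\log(1/\lambda)$ in \eqref{scaling}. Suppose that the theorem fails. By \eqref{rhoFormula} there are $0<\delta<1/4$ and a sequence $N\to\infty$ along which $F_N(1,\tau)$ converges for $|\tau|>1-3\delta$. Call its sum $G_N$, and let $\Delta=\{|\tau-1|\le2\delta\}$.

Apply Proposition \ref{contProp} to an arc from $0$ to $2$ passing above $\Delta$. It shows that $F_N(2,\cdot)$ continues, along vertical half-lines coming from $-i\infty$, to a holomorphic function $f_N^\uparrow$ near $\Delta$. An arc passing below $\Delta$ gives in the same way a continuation $f_N^\downarrow$ from $+i\infty$. For any arc ending at $2$, the continuation in Proposition \ref{contProp} equals $f_N^\uparrow$ at points of $\Delta$ below the arc, and $f_N^\downarrow$ at points above it.

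Next take an arc through $0,1,2$ which otherwise lies in $\HH$, and also its mirror image. The vertical lines meeting $\Delta$ lie in $|\tau|>1-3\delta$, so along them $F_N(1,\cdot)$ continues to $G_N$. Proposition \ref{contProp} gives
\begin{equation}\label{halves}
\begin{aligned}
e^N(G_N-f_N^\uparrow)&\to P(1/\tau)\quad\text{for }\Im\tau\le0,\\
e^N(G_N-f_N^\downarrow)&\to P(1/\tau)\quad\text{for }\Im\tau\ge0,
\end{aligned}
\end{equation}
uniformly on compact subsets of these parts of $\Delta\setminus\{1\}$.

We now estimate $\omega_N=e^{N\tau}(f_N^\uparrow-f_N^\downarrow)$. On the segment $\Sigma=[1-2\delta,1-\delta]$ both limits in \eqref{halves} apply. So $|\omega_N|\le e^{-\delta N}$ on $\Sigma$ for large $N$.

Given $\tau_0\in\Delta$ and a small $\eta>0$, put $\Lambda=\Re\tau_0-\eta$. Proposition \ref{contProp} for the arc $[0,\Lambda]$ continues $F_N(\Lambda,\cdot)$ to a single function on the strip $|\Re(\tau-\tau_0)|\le\eta/2$. Prolong $[0,\Lambda]$ to two arcs ending at $2$, passing above and below the disc $|\tau-\tau_0|\le\eta/2$. The proposition shows that on this disc both $f_N^\uparrow$ and $f_N^\downarrow$ differ from that function by $O(e^{-N\Lambda})$. So $\omega_N=O(e^{2\eta N})$ there. By compactness, and as $\eta$ is arbitrary, $\sup_\Delta|\omega_N|\le e^{o(N)}$.

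The harmonic measure of $\Sigma$ in $\Delta\setminus\Sigma$ is at least some $p\in(0,1)$ on the disc $|\tau-1|\le\delta/2$. By the two-constants theorem $|\omega_N|\le e^{-p\delta N+o(N)}$ there. Hence $e^N(f_N^\uparrow-f_N^\downarrow)\to0$ uniformly for $|\tau-1|\le p\delta/2$.

With \eqref{halves} this shows that $e^N(G_N-f_N^\uparrow)\to P(1/\tau)$ uniformly on the whole circle $|\tau-1|=p\delta/2$. The functions on the left are holomorphic inside the circle. So the Laurent expansion of $P(1/\tau)$ at $\tau=1$ has no negative terms, which contradicts Lemma \ref{poleLem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{acyclicCor}]
An acyclic quiver has a chamber in which only the simple representations are stable. There $\dt(\pm k\gamma_i)=1/k^2$ and all other invariants vanish, so (a) holds. The first claim follows from Theorem \ref{mainThm} (iv) and Theorem \ref{smallThm}.

In this chamber $m(Z)=|Z(\gamma_i)|$ for some $\gamma_i\notin\Gamma_0$. The coefficient of $u_i^k$ in $q_\beta$ is given by \eqref{oneVertex} alone, which shows that $\rho(\lambda Z)\le e^{2\lambda m(Z)}$ for all $\lambda$. Together with the first claim and Theorem \ref{mainThm} (i), this proves the second.
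\end{proof}

\section{Application to quivers with potential}\label{quiverSec}

We use two known results. First, the numerical Donaldson-Thomas invariants of the finite-dimensional representations of the Jacobi algebra of a polynomial potential form a positive continuous family, for the antisymmetrised Euler form \cite{ks2,dm}. They vanish on the multiples of a class if no such multiple has a representation. If all semistable representations of a primitive class are stable, its invariant is, up to sign, the Behrend-weighted Euler characteristic of their moduli space.

Second, let a section of a vector bundle $\mathcal E$ on a smooth variety have projective zero scheme $Y$. Then the critical locus of the induced function on the total space of $\mathcal E^*$ has weighted Euler characteristic $\pm\chi(Y)$ \cite[section 5]{jt}.

Let $Q_0$ be the quiver with vertices $1,2$, arrows $a,c\colon1\to2$ and $b\colon2\to1$, and loops $X,Y,D,P$ at $2$. (In this section these letters denote arrows only.) Consider the seven relations
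\begin{equation}\label{relations}
\begin{gathered}
YX-XY=1-ab,\qquad Xa=0,\qquad bY=0,\qquad(1-Y)c=a,\\
DXY=XYD,\qquad PXY=DP,\qquad Pc=c .
\end{gathered}
\end{equation}

\begin{lem}\label{countLem}
For $d\ge1$ the relations \eqref{relations} have no representation of dimension $(0,d)$. They have exactly $d^d$ isomorphism classes of representations of dimension $(1,d)$, all of them simple.
\end{lem}

\begin{proof}
The first claim follows by taking the trace of the first relation. In dimension $(1,d)$ a nonzero proper subrepresentation, or else its quotient, would have dimension $(0,d')$ with $d'\ge1$. So every representation is simple.

Identify the space at $1$ with $\C$, and put $e_l=Y^la$. The trace gives $ba=d$. The first three relations give $Xe_0=0$ and, by induction, $Xe_l=(d-l)e_{l-1}$ for $l\ge1$. The span of the $e_l$ is invariant under $X$ and $Y$, and on the quotient $YX-XY=1$. So the quotient is zero, and $e_0,\dots,e_{d-1}$ is a basis. Now $e_d\in\ker X=\C e_0$ and $be_d=0$, so $e_d=0$. The fourth relation gives $c=\sum_le_l$. Conversely these formulae satisfy the first four relations.

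The operator $h=XY$ is diagonal, with distinct eigenvalues $0,\dots,d-1$, and $c$ is a cyclic vector for it. So the fifth relation says that $D$ is diagonal. The last two say that $Pf(h)c=f(D)c$ for all polynomials $f$. Such a $P$ exists if and only if the characteristic polynomial of $h$ annihilates $D$, and it is then unique. So each of the $d$ diagonal entries of $D$ can be chosen freely in $\{0,\dots,d-1\}$. The basis is canonical up to a common scalar, so different choices are not isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quiverThm}]
Write each relation in \eqref{relations} as $r=0$, and add an arrow $t_r$ in the opposite direction. Take the potential $W=\sum_rt_rr$. The new quiver has three arrows from $1$ to $2$ and four from $2$ to $1$, so $\bra\gamma_1,\gamma_2\ket=\pm1$.

A representation of the Jacobi algebra restricts to one of $Q_0$ satisfying \eqref{relations}. By Lemma \ref{countLem} we have $\dt(d\gamma_2)=0$, and all representations of dimension $(1,d)$ are simple, hence stable for every $Z$. Over the smooth moduli space of simple representations of $Q_0$ of dimension $(1,d)$, the relations define a section of a vector bundle $\mathcal E$, which vanishes at $d^d$ points. The arrows $t_r$ sweep out $\mathcal E^*$, and the moduli space for the Jacobi algebra is the critical locus of the induced function $\operatorname{tr}W$. So $|\dt(\gamma_1+d\gamma_2,Z)|=d^d$.

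The coefficient of $s_1^2s_2^{2d+1}$ in $\cQ_{\gamma_1+\gamma_2,\gamma_1}$ is, up to sign, that of $u_1u_2^{d+1}v_1v_2^d$ in $q_{\gamma_1}$. No multiple of $\gamma_2$ is active. So the only trees contributing to it are the two with labels $\alpha=\gamma_1+(d+1)\gamma_2$ and $\alpha'=-\gamma_1-d\gamma_2$. Their values of $H_T'(0)$ are $\pm I_d$, where
\[
I_d=\frac1{(2\pi i)^2}\int_{\ell_\alpha}\frac{dw}w\int_{\ell_{\alpha'}}\frac{dw'}{w'}\,\frac{E_\alpha(w)E_{\alpha'}(w')}{w'-w}.
\]
By \eqref{qFormula} the modulus of the coefficient is
\[
|\bra\gamma_1,\alpha+\alpha'\ket\bra\alpha,\alpha'\ket Z(\gamma_2)I_d|\,(d+1)^{d+1}d^d=|Z(\gamma_2)I_d|\,(d+1)^{d+1}d^d .
\]
This holds for generic $Z$, and by continuity for all $Z\in\Hom^+$.

The functions $E_\alpha,E_{\alpha'}$ are positive on their rays. As $d\to\infty$ the rays become opposite, so the argument of $w'-w$ is confined to an interval whose length tends to zero. Keeping only the region $1\le|w|,|w'|\le2$ gives $|I_d|\ge e^{-Cd}$ for large $d$, where $C$ depends on $Z$. The coefficient is therefore at least $d^{2d}e^{-C'd}$, and the theorem follows.
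\end{proof}

\end{document}
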